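# The exact strength of the Hart–Kunen covering theorem for C¹ arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Kunen proved from PFA that every uncountable subset of ℝⁿ meets a C¹ arc in an uncountable set, and that every subset of size ℵ₁ is covered by countably many C¹ arcs. We prove the first statement from Todorčević's Open Coloring Axiom alone. We show in ZFC that the second is equivalent to a partition property of one explicit coloring of the Cantor space. It therefore follows from the Abraham–Rubin–Shelah axiom alone, and we show that it is strictly weaker than that axiom. We also prove that ℝⁿ (n ≥ 2) is a union of ℵ₁ C¹ arcs if and only if 𝔥𝔪 = ℵ₁.

## 1. Introduction

A *C¹ arc* is the image of an injective C¹ map [0,1] → ℝⁿ whose derivative never vanishes. A *Lipschitz graph* is the graph of a Lipschitz function ℝ → ℝ, or its reflection in the diagonal. Consider the following statements, each asserted for all n ≥ 2.

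- **Meet.** Every uncountable subset of ℝⁿ meets some C¹ arc in an uncountable set.
- **Cover.** Every subset of ℝⁿ of size ℵ₁ is covered by countably many C¹ arcs.

Clearly Cover implies Meet. We recall three axioms, in which X ranges over separable metric spaces.

- **OCA_ARS** [ARS]. If |X| = ℵ₁ and the pairs from X are continuously colored with finitely many colors, then X is a countable union of homogeneous sets.
- **OCA_T** [To]. For every open graph on X, either there is an uncountable clique or X is a countable union of independent sets.
- **SOCA** [ARS]. Every open graph on an uncountable X has an uncountable clique or an uncountable independent set.

For x, y ∈ ω^ω, let Δ(x,y) be the least k with x(k) ≠ y(k), and let Δ(x,x) = ∞. A set H ⊆ 2^ω is *parity-homogeneous* if Δ(x,y) has the same parity for all distinct x, y ∈ H. The cardinal 𝔥𝔪 is the least number of such sets covering 2^ω.

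### Previous results

Hart and Kunen [HK, Theorems 1.2 and 4.2] proved Meet and Cover from PFA. Their proofs use MA(ℵ₁) + OCA_ARS, and I know of no weaker sufficient hypothesis in the literature. Kunen's sequel [K2] also works under PFA. MA(ℵ₁) alone does not imply Meet [K1, HK], and the C² version of Meet is false in ZFC [HK].

Steprāns [St] showed that, consistently, fewer than 𝔠 graphs of C¹ functions and their reflections cover the whole plane. Ciesielski and Pawlikowski [CP] derived this from their Covering Property Axiom. Geschke, Goldstern and Kojman [GGK] proved that at least 𝔥𝔪 Lipschitz graphs are needed to cover ℝ². They proved equality for the analogous problem on 2^ω.

### New results

**Theorem A.** OCA_T implies Meet.

OCA_T does not imply MA(ℵ₁) [Fa]. It does not imply OCA_ARS [Mo], even together with MA(ℵ₁) [No]. So Theorem A assumes neither of the two ingredients of the Hart–Kunen proof.

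**Theorem B (ZFC).** Let n ≥ 2 and ℵ₀ ≤ κ < λ ≤ 𝔠. Consider these statements.

1. Every subset of 2^ω of size at most λ is a union of at most κ parity-homogeneous sets.
2. Every subset of ℝ² of size at most λ is covered by at most κ Lipschitz graphs.
3. Every subset of ℝⁿ of size at most λ is covered by at most κ C¹ arcs.

Then (3) ⇒ (1) ⇔ (2). If κ < ℵ_ω, all three are equivalent.

**Corollary.**

(a) Cover holds if and only if every subset of 2^ω of size ℵ₁ is a countable union of parity-homogeneous sets. In particular, OCA_ARS alone implies Cover.

(b) Under MA(ℵ₁), Cover is equivalent to OCA_ARS.

(c) It is consistent with MA(ℵ₁) that Meet holds and Cover fails.

(d) The least number of Lipschitz graphs covering ℝ² is exactly 𝔥𝔪. For n ≥ 2, ℝⁿ is a union of ℵ₁ C¹ arcs if and only if 𝔥𝔪 = ℵ₁.

The condition in (a) is strictly weaker than OCA_ARS:

**Theorem C.** If ZFC is consistent, then it is consistent that Cover holds while MA(ℵ₁), OCA_ARS, OCA_T and SOCA all fail.

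### Quoted tools

Besides standard facts on forcing, we use the following.

- OCA_T implies 𝔟 > ℵ₁ [To].
- *Whitney extension*, as in [HK, Lemma 2.3]. If D ⊆ ℝ is closed and the difference quotient of f: D → ℝ extends continuously to D², then f extends to a C¹ function on ℝ.
- *The induced Ramsey theorem* of Deuber, Erdős–Hajnal–Pósa and Rödl [Di, §9.3]. For every finite graph Γ and finite r, there is a finite graph Γ′ such that every r-coloring of its edges is constant on the edges of some induced copy of Γ.
- For Corollary (c) only: MA(ℵ₁) + OCA_T + ¬OCA_ARS is consistent [No, Theorem 1].

## 2. Tame sets

Let 𝓛 be the compact space of lines through 0 in ℝⁿ, with the angle as metric. For x ≠ y, let ℓ(x,y) ∈ 𝓛 be the line spanned by x − y. The *secants* of B ⊆ ℝⁿ are the lines ℓ(x,y) for distinct x, y ∈ B. Let osc(B) be the diameter of the set of secants, or 0 if there are none.

Call A *tame* if for every ε > 0 there is δ > 0 such that osc(B) ≤ ε whenever B ⊆ A and diam B < δ. Since ℓ is continuous, taking closures preserves both osc and tameness.

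The next lemma isolates the geometric part of the argument in [HK].

**Lemma 2.1.** Every C¹ arc is tame. Every bounded tame set is covered by finitely many C¹ arcs.

*Proof.* Let γ parametrize a C¹ arc. The vector (γ(t) − γ(s))/(t − s) is the average of γ′ over [s,t]. Both γ′ and γ⁻¹ are uniformly continuous, and |γ′| is bounded away from 0. This gives tameness.

For the second statement, take the closure and cut it into finitely many small compact pieces. It suffices to treat a compact tame K with at least two points and osc(K) ≤ π/4. Rotate so that the first axis is a secant. Then K is the graph of a 1-Lipschitz function f: D → ℝⁿ⁻¹, where D ⊆ ℝ is compact.

The quotient q(s,t) = (f(t) − f(s))/(t − s) is a uniformly continuous function of the corresponding secant. By tameness, q has a limit h(t) at (t,t) for every non-isolated t ∈ D, and h is continuous on the closed set of these points. Extend h continuously to D. Setting q(t,t) = h(t) makes q continuous on D².

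Apply Whitney extension to each coordinate of f. The graph of the extension over a compact interval containing D is a C¹ arc containing K. ∎

## 3. Proof of Theorem A

We attach to each point every possible tangent direction and every possible rate of convergence, and let OCA_T select among them. Enlarging a space by a parameter before applying OCA_T is also the device in Moore's proof that OCA_T implies OCA_∞ [Mo].

**Proposition 3.1.** Assume OCA_T. Let (X,d) be an uncountable separable metric space and (F,ρ) a compact metric space. Let g be a continuous symmetric map from pairs of distinct points of X to F. Then there is an uncountable Y ⊆ X with the following property. For every ε > 0 there is δ > 0 such that, whenever B ⊆ Y and diam B < δ, the values of g on pairs from B form a set of diameter at most ε.

*Proof.* Let S be the Polish space of strictly increasing functions ω → ω, and let Z = X × F × S. Join (x,v,h) and (y,w,j) by an edge if x ≠ y and, for every k,

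$$d(x,y)\le 2^{-\max(h(k),j(k))}\ \Longrightarrow\ \max\{\rho(g(x,y),v),\ \rho(g(x,y),w)\}<2^{-k}.\tag{$*$}$$

For each k this is an open condition. Since h(k) ≥ k, only finitely many k matter in a neighborhood of a pair with x ≠ y. So the graph is open.

Suppose that Z = ⋃_{i<ω} Z_i with each Z_i independent. Fix a countable base for F. A *label* of x ∈ X is a triple (i,s,U) such that:

- s is a finite strictly increasing sequence of natural numbers;
- U is a basic open set of diameter less than 2^{−|s|};
- for some v ∈ U, the set {h : (x,v,h) ∈ Z_i} is dense in {h ∈ S : s ⊆ h}.

*Claim. If distinct x and y share a label (i,s,U), then g(x,y) ∉ U.*

By density, choose (x,v,h) and (y,w,j) in Z_i such that v, w ∈ U, both h and j extend s, and 2^{−h(|s|)} < d(x,y). For k ≥ |s| the hypothesis of (∗) fails. If g(x,y) ∈ U, its conclusion holds for k < |s|. We would then have an edge inside Z_i. This proves the claim.

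By the Baire category theorem in S, for every x ∈ X and v ∈ F there is a label (i,s,U) of x with v ∈ U. By compactness, each x has a finite set of labels whose third entries cover F. There are only countably many finite sets of triples, so two distinct points x, y receive the same one. By the claim, g(x,y) lies in no member of a cover of F. This is a contradiction.

OCA_T therefore gives a clique {(x,v_x,h_x) : x ∈ X′} with |X′| = ℵ₁. Since 𝔟 > ℵ₁, there are h ∈ ω^ω and an uncountable Y ⊆ X′ such that h_x ≤ h pointwise for all x ∈ Y.

Let B ⊆ Y have diameter at most 2^{−h(k)}. For distinct x, y ∈ B, (∗) puts g(x,y) within 2^{−k} of both v_x and v_y. Hence ρ(v_x,v_y) < 2·2^{−k}, and any two values of g on B are within 4·2^{−k} of each other. ∎

Given an uncountable E ⊆ ℝⁿ, apply the proposition to a bounded uncountable subset of E, with F = 𝓛 and g = ℓ. The resulting Y is tame. By Lemma 2.1, some C¹ arc contains uncountably many of its points. This proves Theorem A. ∎

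## 4. Proof of Theorem B and the Corollary

In Lemmas 4.1–4.4 we assume (1), and E is a set of size at most λ. To *split* a set is to write it as a union of at most κ pieces. Finitely many splittings have a common refinement.

The first two lemmas adapt ideas of [GGK]; see also [Ge].

**Lemma 4.1.** Given a, b: E → ω^ω, we can split E so that on each piece one of the two functions Δ(a(x),a(y)) and Δ(b(x),b(y)) is everywhere at most the other.

*Proof.* Let z(x) interleave a(x) and b(x), with a(x) in the even positions. Code z ∈ ω^ω by the concatenation of the binary words 0^{2z(k)}1 for k < ω. These words have odd length, so the coding preserves the parity of Δ.

Apply (1) to the codes of the z(x). On a piece with even parity we have Δ(a(x),a(y)) ≤ Δ(b(x),b(y)). On a piece with odd parity the reverse inequality holds. ∎

**Lemma 4.2.** Given a: E → ω^ω, we can split E so that the image of each piece is pointwise bounded.

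*Proof.* Fix W ⊆ 2^ω of size κ⁺. Apply Lemma 4.1 to E × W and the maps (x,w) ↦ a(x) and (x,w) ↦ w.

A piece on which Δ(a(x),a(x′)) ≤ Δ(w,w′) contains at most one point above each x. Since |W| > κ, the projections of the remaining pieces cover E. On each remaining piece, w↾k determines a(x)↾k. So a(x)↾k takes at most 2^k values there. ∎

To pass from ultrametrics to the real line, we use the "one-third trick" of dyadic harmonic analysis.

**Lemma 4.3.** Given a, b: E → ℝ, we can split E so that on each piece one of the following holds for all x, y:

$$|a(x)-a(y)|\le 6|b(x)-b(y)|,\qquad |b(x)-b(y)|\le 6|a(x)-a(y)|.$$

*Proof.* After a countable splitting and subtraction of constants, a and b take values in [0,1/3). For t ∈ [0,1/3) and i ∈ {0,1}, let β_i(t) be the binary expansion of t + i/3 that does not end in all 1s. Put d_i(s,t) = 2^{−Δ(β_i(s),β_i(t))}. Then

$$|s-t|\le \min\{d_0(s,t),d_1(s,t)\}\le 6|s-t|.\tag{$**$}$$

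The first inequality is clear. For the second, let s < t and choose k ≥ 0 with 2^{−k}/6 ≤ t − s < 2^{−k}/3. The grids 2^{−k}ℤ and 2^{−k}ℤ − 1/3 are at distance 2^{−k}/3 from each other, so [s,t] misses one of them. For the corresponding i we get d_i(s,t) ≤ 2^{−k}.

Apply Lemma 4.1 to each pair among the four maps β_i∘a and β_i∘b. On each piece of the common refinement, the four functions d_i(a(x),a(y)) and d_i(b(x),b(y)) are linearly ordered pointwise. If the least one involves a, then (∗∗) gives the first alternative. Otherwise it gives the second. ∎

**(1) ⇒ (2).** Apply Lemma 4.3 to the two coordinate functions. Each piece is the graph, or reflected graph, of a Lipschitz function on a subset of ℝ. Such a function extends to a Lipschitz function on ℝ. ∎

**Lemma 4.4.** If E ⊆ ℝⁿ and ε > 0, we can split E into pieces with osc ≤ ε.

*Proof.* Let L = ℝu and L′ = ℝu′ be distinct lines. Choose linear functionals a, b with a(u) = b(u′) = 0 and a(u′) = b(u) = 1. The sets

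$$U=\{\mathbb Rv: 6|a(v)|<|b(v)|\},\qquad U'=\{\mathbb Rv: 6|b(v)|<|a(v)|\}$$

are open neighborhoods of L and L′. Lemma 4.3 splits E so that no piece has secants in both U and U′.

Finitely many such products U × U′ cover the compact set of pairs of lines at angle at least ε. Take the common refinement of the corresponding splittings. ∎

**(1) ⇒ (3) when κ < ℵ_ω.** Let E ⊆ ℝⁿ have size at most λ. For each m, Lemma 4.4 gives a cover 𝒜_m of E by at most κ closed sets with osc ≤ 2^{−m}. For each x ∈ E and each m, choose a member of 𝒜_m containing x.

Since κ < ℵ_ω, a set of size at most κ has a family of at most κ countable subsets that is cofinal, under inclusion, among all its countable subsets. This follows by induction on κ and is the only use of κ < ℵ_ω. Apply it to ⋃_m 𝒜_m. After splitting E, we may assume that for every m,

$$E\subseteq\bigcup_{j<\omega}A_{m,j},\qquad A_{m,j}\text{ closed},\qquad \operatorname{osc}(A_{m,j})\le2^{-m}.$$

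Let j_m(x) be the least j with x ∈ A_{m,j}. Choose h_x(m) ∈ ω such that dist(x,A_{m,i}) ≥ 2^{−h_x(m)} for all i < j_m(x). By Lemma 4.2, after another splitting we may assume that a single h bounds every h_x pointwise.

If j_m(y) < j_m(x), then |x − y| ≥ 2^{−h(m)}. So every subset of E of diameter less than 2^{−h(m)} lies in a single A_{m,j}, and has osc ≤ 2^{−m}. Thus E is tame. Apply Lemma 2.1 to countably many bounded parts of E. ∎

**(2) ⇒ (1) and (3) ⇒ (1).** Let u_k be the first coordinate vector for even k and the second for odd k. Define e: 2^ω → ℝ² ⊆ ℝⁿ by

$$e(x)=\sum_k x(k)\,4^{-k^2}u_k .$$

If Δ(x,y) = k, then

$$e(x)-e(y)=\pm4^{-k^2}(u_k+r),\qquad |r|\le\sum_{j>k}4^{k^2-j^2}\le 16^{-k}/3 .$$

So e is a continuous injection. For large even k the secant is almost horizontal, and for large odd k it is almost vertical.

A Lipschitz graph cannot have secants of both kinds once k is large enough. Neither can a sufficiently small subset of a given C¹ arc, by tameness. So if A is a Lipschitz graph or a C¹ arc, there is m such that {x ⊇ s : e(x) ∈ A} is parity-homogeneous for every s ∈ 2^m. Thus e⁻¹(A) is a finite union of parity-homogeneous sets.

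Given X ⊆ 2^ω of size at most λ, cover e[X] using (2) or (3) and pull the cover back. This proves Theorem B. ∎

**Proof of the Corollary.** Part (a) is the case κ = ℵ₀, λ = ℵ₁. Part (d) follows from the case λ = 𝔠, since all the covering numbers involved are uncountable and at most 𝔠. Part (c) follows from (b), Theorem A and Notaro's model.

For (b), assume MA(ℵ₁) and Cover. Let c be a continuous coloring of pairs from a separable metric space X of size ℵ₁. By taking common refinements, it suffices to treat two colors. Since |X| < 𝔠, the space X is zero-dimensional, so we may assume X ⊆ 2^ω.

Call p ⊆ X *good* if, for distinct x, y ∈ p, the color c(x,y) depends only on the longest common initial segment x∧y. For a finite good p, choose l so that the sequences x↾l for x ∈ p are distinct, and c is constant between any two of the corresponding relatively open sets.

If two finite good sets have the same l and the same restrictions to l, their union is good. Indeed, each of those open sets contains at most two of its points. So the poset of finite good sets is σ-linked, and so is its countable finite-support power. Applying MA(ℵ₁) to that power writes X as a countable union of good sets.

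On a good set, write c(x,y) = a(x∧y) with a: 2^{<ω} → 2. Let z(x) be the concatenation of two-digit words, the k-th of which is (x(k),0) if a(x↾k) = 0 and (0,x(k)) otherwise. Then z is injective, and Δ(z(x),z(y)) has parity c(x,y). By (a), the good set is a countable union of c-homogeneous sets. ∎

## 5. Proof of Theorem C

Fix a graph R on ω that contains every finite graph as an induced subgraph. For distinct x, y ∈ ω^ω and k = Δ(x,y), let c(x,y) = 1 if x(k) and y(k) are adjacent in R, and let c(x,y) = 0 otherwise. This coloring is continuous. Every nonempty open set contains an induced copy of every finite graph.

In contrast, neither color of the parity coloring contains an induced path P₄ on four vertices. Any four points divide, at their first splitting, into two nonempty parts with all cross pairs of one color. But P₄ and its complement are both connected.

Geschke, Goldstern and Kojman [GGK] separated the homogeneity numbers of these two kinds of coloring. We combine the contrast between them with the method of preassigning colors from [ARS].

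### Copies and large tuples

Consider finite products Z in which each factor is one of two kinds:

- a subspace of ω^ω, called a *c-factor*;
- a subspace of 2^ω with a prescribed parity, called a *parity factor*.

Let Γ be a finite graph. A *Γ-copy* in T ⊆ Z is a family (t^a)_{a∈Γ} in T such that, for all distinct a, b and every coordinate i:

- t^a_i ≠ t^b_i;
- at a c-factor, c(t^a_i,t^b_i) = 1 exactly when ab is an edge of Γ;
- at a parity factor, Δ(t^a_i,t^b_i) has the prescribed parity.

These are open conditions. So T contains a Γ-copy if and only if its closure does.

Call T *separated* if every coordinate projection is injective on T. Call an uncountable X ⊆ ω^ω *rich* if, for all m ≥ 1, every uncountable separated T ⊆ X^m contains a copy of every finite graph. Here all factors are c-factors. A rich set has no uncountable c-homogeneous subset.

Below, *models* are countable elementary submodels of a fixed large H(θ). If M is a model and Z ∈ M, call t ∈ Z *large over M* if every T ∈ M with t ∈ T ⊆ Z contains a copy of every finite graph.

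**Lemma 5.1.** Let M ⊆ N be models with Z, Z′ ∈ M. If t ∈ Z ∩ N is large over M and t′ ∈ Z′ is large over N, then (t,t′) is large over M.

*Proof.* Let (t,t′) ∈ T ∈ M and fix Γ. The section T_t belongs to N and contains t′, so it contains a Γ-copy. Choose basic neighborhoods U_a ∈ M of the points of this copy, so small that any choice of one point from each U_a is a Γ-copy.

The set {s ∈ Z : T_s meets every U_a} belongs to M and contains t. It therefore contains a Γ-copy (s^a). Extending each s^a by a point of T_{s^a} ∩ U_a gives a Γ-copy in T. ∎

A *chain* is a continuous increasing sequence (M_α)_{α<ω₁} of models with M_α ∈ M_{α+1}. Its α-th *block* is M_{α+1} ∖ M_α. Under CH, the union of a chain contains all reals, and all closed subsets of any product Z ∈ M₀ as above.

**Lemma 5.2 (CH).** Fix a chain with Z ∈ M₀, and an uncountable separated T ⊆ Z. Suppose that for all t ∈ T and all α, the subtuple of entries of t in block α is empty or large over M_α. Then T contains a copy of every finite graph.

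*Proof.* The closure of T belongs to some M_β. Since T is uncountable and separated, some t ∈ T has no entry in M_β. Let α₁ < … < α_k index the blocks containing its entries, so α₁ ≥ β.

Applying Lemma 5.1 from the top block downward shows that t is large over M_{α₁}. So the closure of T contains copies of all finite graphs, and hence so does T. ∎

**Lemma 5.3 (CH).** There is a rich set.

*Proof.* Fix a chain. Choose x_α ∈ M_{α+1} ∩ ω^ω outside every closed nowhere dense set in M_α. Then x_α lies in block α.

If (x_α,…,x_α) ∈ T ∈ M_α, then {x : (x,…,x) ∈ T} is somewhere dense, so it contains copies of all finite graphs. Thus every tuple (x_α,…,x_α) is large over M_α. Lemma 5.2 with Z = (ω^ω)^m shows that {x_α : α < ω₁} is rich. ∎

### The single step

**Lemma 5.4 (CH).** Let X be rich and let Y ⊆ 2^ω have size ℵ₁. There is a ccc poset of size ℵ₁ that keeps X rich and makes Y a countable union of parity-homogeneous sets.

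*Proof.* Fix a chain with X, Y ∈ M₀. We treat X as a c-factor and Y as a parity factor.

*Claim 1. There is φ: Y → 2 such that, for every α, every nonempty tuple in X^m × Y^l with all entries in block α is large over M_α, when each Y-coordinate with entry y is prescribed the parity φ(y).*

Define φ arbitrarily on Y ∩ M₀. Fix α and let B be block α. A *requirement* is a triple (t,T,Γ), where t is a tuple as above, t ∈ T ∈ M_α, and Γ is a finite graph. It asks that T contain a Γ-copy for the parities that φ assigns to the Y-entries of t. Each requirement defines a clopen subset of 2^{Y∩B}. By compactness it suffices to meet finitely many requirements (t_j,T_j,Γ_j).

These can be merged into one. Let t list the X-entries of all the t_j, including at least one point of X ∩ B, followed by their Y-entries without repetition. Write t_j = π_j(t) for coordinate maps π_j, and put T = ⋂_j π_j⁻¹(T_j). Then t ∈ T ∈ M_α. Let Γ contain P₄ and every Γ_j as induced subgraphs. It suffices to find a Γ-copy in T for *some* prescription of parities.

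Take a maximal separated subset T′ of T with T′ ∈ M_α. If T′ were countable, it would be contained in M_α, and we could add t to it. So T′ is uncountable.

Let l be the number of Y-coordinates. Apply the induced Ramsey theorem twice, once to edges and once, by complementation, to non-edges. This gives a finite graph Γ′ with the following property: every coloring of its pairs with 2^l colors is constant on the edges, and constant on the non-edges, of some induced copy of Γ.

By richness, T′ contains a family indexed by Γ′ that is a Γ′-copy in the X-coordinates. Color each pair by its vector of parities in the Y-coordinates, and pass to a copy of Γ as above. The vector on edges must equal the vector on non-edges. Otherwise some Y-coordinate would exhibit an induced P₄ in the parity coloring. So every Y-coordinate of this copy is parity-homogeneous. This proves Claim 1.

Let P consist of the finite partial functions p from Y to ω such that:

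- p(y) ≡ φ(y) (mod 2);
- if y ≠ y′ and p(y) = p(y′), then Δ(y,y′) ≡ φ(y) (mod 2).

Order P by extension. Any y can be added to the domain of a condition by giving it an unused value. So P makes Y a countable union of parity-homogeneous sets.

*Claim 2. Let m ≥ 1 and (p_ξ,t_ξ) ∈ P × X^m for ξ < ω₁, where each coordinate of t_ξ is an injective function of ξ. For every finite graph Γ there are distinct indices ξ_a (a ∈ Γ) such that (t_{ξ_a}) is a Γ-copy and ⋃_a p_{ξ_a} ∈ P.*

Thin out so that the domains form a Δ-system and the conditions agree on its root. Enumerate the rest of dom p_ξ as y^ξ_1,…,y^ξ_l. We may assume that l and the values p_ξ(y^ξ_i) do not depend on ξ. Then neither does φ(y^ξ_i). We may also assume that, for some fixed k, the sequences y^ξ_i↾k do not depend on ξ and are distinct for distinct i.

Prescribe the parity φ(y^ξ_i) at the i-th Y-coordinate. By Claim 1 and Lemma 5.2, the set of tuples (t_ξ,y^ξ_1,…,y^ξ_l) contains a Γ-copy. The union of the corresponding conditions is a condition, because there are only three kinds of pairs to check:

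- A pair involving a point of the root lies within a single condition.
- For i ≠ j, we have Δ(y^ξ_i,y^η_j) = Δ(y^ξ_i,y^ξ_j), and the two pairs receive the same values.
- For ξ ≠ η, the number Δ(y^ξ_i,y^η_i) has the prescribed parity.

This proves Claim 2.

Taking Γ with two vertices, and any distinct t_ξ ∈ X, shows that P is ccc.

Finally, suppose that p forces Ṫ ⊆ X^m to be uncountable, separated, and without a Γ-copy. Recursively choose p_ξ extending p, and t_ξ differing in every coordinate from all earlier choices, such that p_ξ forces t_ξ ∈ Ṫ. Claim 2 gives an extension of p that forces a Γ-copy into Ṫ. This is a contradiction, so P keeps X rich. ∎

### The iteration

Start with a model of GCH and a rich set X. Iterate the posets of Lemma 5.4 with finite supports for ω₂ steps. The iteration is ccc, and CH holds at every intermediate stage. Every subset of 2^ω of size ℵ₁ in the final model appears at an intermediate stage, so the usual bookkeeping handles all of them.

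It remains to check that X stays rich at each limit stage ν ≤ ω₂. Suppose that at stage ν there is an uncountable separated T ⊆ X^m with no Γ-copy.

*Case 1: cf ν = ω.* Since supports are finite and X^m is in the ground model, T is a countable union of sets from earlier stages. One of them is uncountable, which contradicts richness at that stage.

*Case 2: cf ν > ω.* A countable dense subset of T appears at an earlier stage. Hence so does the closure F of T in X^m, and F has no Γ-copy. At that stage, take a maximal separated subset C of F. By richness, C is countable. By maximality, every member of F agrees in some coordinate with a member of C. Since T ⊆ F is separated, T is countable. This is a contradiction.

In the final model, Cover holds by Corollary (a). The continuous coloring c has no uncountable homogeneous subset of X, so OCA_ARS, OCA_T and SOCA all fail. By Corollary (b), MA(ℵ₁) fails too. This proves Theorem C. ∎

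**Remark.** Corollary (b) is analogous to an unpublished result of Todorčević, quoted in [No, §2.2], which derives OCA_ARS from σ-monotonicity of real injections of size ℵ₁. That result is quoted under the hypothesis 𝔭 > ℵ₁. This hypothesis would not suffice in (b): σ-centered posets preserve richness, so they can be included in the iteration. The monotonicity coloring also omits a finite graph, so the quoted hypothesis appears to need strengthening as well. Nothing above depends on that result.

**Question.** Does SOCA imply Meet?
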